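\documentclass[letterpaper,12pt]{article}
\title{\bf Likelihood Equations of Degree Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{pr}[thm]{Problem}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\QE}{\mathbf{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\maketitle

\begin{abstract}
A statistical model of maximum likelihood degree two is solved by a square root. We prove that the polynomial under the root involves at most seven linear forms in the data, whatever the size and the singularities of the model. Up to Horn uniformizations and monomial maps, exactly one complex estimator attains this bound. It belongs to the root system $E_7$. With six linear forms and a normal discriminant, the only further estimator is given by the dihedral angles of a tetrahedron. We also describe the estimators with a given normal discriminant by linear equations.
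\end{abstract}

\section{Introduction}

Maximum likelihood estimation in a discrete algebraic model leads to a system of polynomial equations. The number of complex solutions for generic data is the {\em ML degree} \cite{CHKS,HKS}. Ho\c sten, Khetan and Sturmfels \cite{HKS} asked which models have ML degree one. Huh \cite{Huh}, extending work of Kapranov \cite{Kap}, proved that their estimators are the {\em Horn uniformizations}, which are products of powers of linear forms in the data. The version for the probability simplex is in \cite{DMS}. Every integer matrix with zero column sums gives such an estimator, so they are plentiful in every dimension.

This paper treats ML degree two, for which we know of no earlier structure theorem. One might expect the same abundance. We show that, once the Horn factor is removed, nothing exists beyond seven variables.

A small example shows what is being counted. The curve $p_1^2=p_0p_2$ from \cite[\S 3]{HKS} consists of the distributions proportional to $(1,\theta,\theta^2)$. Given counts $(u_0,u_1,u_2)$, put $a=2u_0+u_1$ and $b=u_1+2u_2$. The likelihood equation is $2a\theta^2+(a-b)\theta-2b=0$, with discriminant $a^2+14ab+b^2$. There are three counts, but the discriminant is a polynomial in two linear forms. We say that it has two {\em essential variables}.

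Here is an example with seven. Let $a_1+\cdots+a_8=0$, and let $e_k$ be the elementary symmetric functions of the $a_j$. Let $\zeta^+,\zeta^-$ be the roots of
\begin{equation}\label{quad}
e_3\zeta^2+e_5\zeta+e_7=0,\qquad\hbox{and put}\quad
\QE_j=\frac{a_j^2-\zeta^+}{a_j^2-\zeta^-}.
\end{equation}
Then $(a_1^2-\zeta:\cdots:a_8^2-\zeta)$ solves the likelihood equations of a complex variety of ML degree two, with discriminant $e_5^2-4e_3e_7$. Our main result, Theorem~\ref{main}, states that seven is the maximum, and that every estimator with seven essential variables has the form
\begin{equation}\label{form}
p(u)^2\;=\;(\hbox{Horn uniformization})\cdot\prod_{j=1}^8\QE_j(Au)^{A_j}
\end{equation}
for a rational matrix $A$ with rows $A_j$. No smoothness or genericity is assumed. The theorem also covers six variables when the discriminant is normal. We do not classify the remaining cases.

The two estimators in the theorem are known in other guises. Equation (\ref{quad}) is the saddle point equation of $\prod_j\Gamma(a_j+x)\Gamma(a_j-x)$. The elliptic analogue of this integrand gives the hypergeometric function with $E_7$ symmetry studied by Spiridonov and Rains \cite{Spi,Rai}. The other estimator expresses Schl\"afli's identity for tetrahedra; see \cite{HHKL} for its Lagrangian interpretation and \cite{Rud} for its $D_6$ symmetry. What is new here is that there are no others.

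Section 2 states the theorem. Section 3 studies the hyperplanes where an estimator has zeros and poles, and it solves the case of a given normal discriminant by linear algebra. Section 4 develops the limits of an estimator along linear subspaces. In Section 5 the Sylvester--Gallai theorem is used to show that these limits are very simple when there are many variables. Section 6 deduces that the hyperplanes form a generalized quadrangle, which finishes the proof.

\section{Quadratic Estimators}

Let $X$ be a closed irreducible subvariety of $T=(\cc^*)^m$, and let $U=\cc^m$ be the space of data. The ML degree of $X$ is the number of critical points of $\sum u_i\log p_i$ on $X_{reg}$ for generic $u$. For a statistical model, $X$ lies in the hyperplane $\sum p_i=1$ and has a positive point.

An {\em estimator} is an algebraic function $p$ from $U$ to $T$ that is homogeneous of degree zero and satisfies
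\begin{equation}\label{est}
\sum_i u_i\dlog p_i\;=\;0 .
\end{equation}
For functions of degree zero, (\ref{est}) says that the {\em logarithmic Jacobian} $(\partial\log p_i/\partial u_j)$ is symmetric. The pairs (critical point, data) form an irreducible variety of dimension $m$. Hence the critical points on a variety of ML degree $k>0$ are the $k$ branches of an estimator. Conversely, the closure of the image of an estimator with $k$ branches has ML degree $k$; compare \cite[Lemma 15]{Huh}.

We identify $z\in\qq^m$ with the linear form $z(u)=\sum z_iu_i$, and we write $f^z=(f^{z_1},\ldots,f^{z_m})$. For rational $\xi\in U$ we call $p^\xi=\prod p_i^{\xi_i}$ a {\em component} of $p$. A statement holds {\em modulo $z$} if it holds for the components with $z(\xi)=0$. We ignore roots of unity and allow rational exponents. This amounts to replacing a map by a power of itself, and it lets us use any rational coordinates on $U$.

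A {\em Horn map} is a map $c\cdot\prod z^z$, where $c\in T$ and $z$ runs over finitely many pairwise non-proportional rational linear forms, its {\em weights}. It is homogeneous of degree $\sum z$. Every homogeneous rational map with symmetric logarithmic Jacobian is a Horn map. This is \cite[Lemma 16]{Huh} in degree zero, and degree $\varphi$ reduces to that case after division by $\varphi^\varphi$.

Suppose $X$ has ML degree two, with critical points $p^+$ and $p^-$. Then $p^+p^-$ is a Horn map, and $(p^+)^2=(p^+p^-)\cdot q$ where $q=p^+/p^-$. If $q$ is constant, then $X$ is invariant under an element of order two in $T$, and the quotient has ML degree one. This never happens for a statistical model, since the coordinates that change sign would sum to zero on $X$. It remains to understand the following objects.

\begin{df}
A {\em skew estimator} is a nonconstant estimator $q$ with two branches that are inverse to each other. Its {\em discriminant} is the squarefree form $D$, of even degree $2d$, with $\cc(u,q)=\cc(u,\sqrt D)$. Its number $n$ of {\em essential variables} is the least number of linear forms in which $D$ is a polynomial.
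\end{df}

We write $B=\{D=0\}$, and $h$ for the logarithmic Jacobian of $q$. The variety $Y=\{y^2=D(u)\}$ is normal, and its involution $\sigma$ inverts $q$. The following observation is used throughout:
\begin{equation}\label{odd}
\begin{array}{c}
\hbox{if $q^\xi$ is a unit at a point over $B$, then it equals $1$ there,}\\
\hbox{and $\log q^\xi=y\cdot g$ with $g$ holomorphic in $u$.}
\end{array}
\end{equation}

\begin{lem}\label{weights}
There are pairwise non-proportional rational linear forms $z_v$, $v\in W$, with the following properties. On $H_v=\{z_v=0\}$ we have $D=f_v^2\neq0$. The divisor of $q$ is $\sum_v z_v\,(E_v-\sigma E_v)$, where $E_v=\{z_v=0,\,y=f_v\}$. The estimator $q$ descends to $U/\bigcap H_v$, and this space has dimension $n$.
\end{lem}

\begin{proof}
Let $q$ have order $z\ne0$ along a prime divisor $E\subset Y$. The residue of (\ref{est}) shows that $z(u)$ vanishes on $E$. The order along $\sigma E$ is $-z$, so $E\neq\sigma E$, and $D$ is a nonzero square on $\{z=0\}$. If $\xi\in\bigcap H_v$, then $q^\xi$ has no zeros or poles, so it is constant. By the symmetry of $h$, the map $q$ is constant in the direction $\xi$, and so is $D$. Conversely, if $D$ is constant in some direction, then every hyperplane on which $D$ is a square contains that direction.
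\end{proof}

We call the $z_v$ the {\em weights} of $q$. We may replace $z_v$ by $-z_v$ if we also replace $f_v$ by $-f_v$.

\begin{ex}\label{E7}
Let $U=\{a\in\cc^8:\sum a_j=0\}$, with torus $(\cc^*)^8/\cc^*$. For $\zeta=x^2$, equation (\ref{quad}) says $\prod(a_j+x)=\prod(a_j-x)$. Therefore
$$\sum_j a_j\dlog(a_j^2-x^2)\;=\;2\sum_j da_j-x\sum_j\dlog\frac{a_j+x}{a_j-x}\;=\;0 .$$
On $a_1+a_2=0$ the quadratic polynomial factors as $(\zeta-a_1^2)(e_3'\zeta+e_5')$, where $e_k'=e_k(a_3,\ldots,a_8)$. If $\zeta^\pm$ were rational functions, the alternating group would fix each of them. The same root would then equal $a_i^2$ on every hyperplane $a_i+a_j=0$, which is impossible on $a_1+a_2=a_3+a_4=0$. So $\QE$ is a skew estimator. The factorization and the identity
$$e_3\,(a_i^2-\zeta^+)(a_i^2-\zeta^-)=\prod_{j\neq i}(a_i+a_j)$$
show that its weights are multiples of the $28$ forms $a_i+a_j$. With their negatives, these forms are the $56$ minuscule weights of $E_7$. Thus $n=7$. On $a_1+a_2=0$ the form $e_5^2-4e_3e_7$ is the square of the irreducible quintic $e_5'+a_1^2e_3'$. Since it is not itself a square, it is squarefree and has no linear factor. \qed
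\end{ex}

\begin{ex}\label{tetra}
Let $u_1,\ldots,u_6$ be the edge lengths of a Euclidean tetrahedron and $\theta_1,\ldots,\theta_6$ its dihedral angles. The numbers $\Theta_j=\exp(2i\theta_j)$ are rational functions of the lengths and the volume, and they are inverted when the volume changes sign. Schl\"afli's identity $\sum u_j\,d\theta_j=0$ says that $\Theta$ is a skew estimator. Its discriminant is the Cayley--Menger determinant, so $d=3$ and $n=6$. At a singular point of $B$ the Gram matrix has rank at most one, or two vertices coincide, or three lengths vanish. These conditions have codimension three in $U$, so $B$ is normal. \qed
\end{ex}

The {\em pullback} of an estimator $q'$ along a rational linear map $A$ is the estimator $q$ given by $q^\xi(u)=(q')^{A\xi}(Au)$, when this is defined.

\begin{thm}\label{main}
Let $q$ be a skew estimator with $n$ essential variables.
\begin{itemize}
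\item[(a)] We have $n\leq7$.
\item[(b)] If $n=7$, then $q$ is a pullback of $\QE$.
\item[(c)] If $n=6$ and $B$ is normal, then $q$ is a pullback of $\QE$ or of $\Theta$.
\end{itemize}
\end{thm}

Part (b) is formula (\ref{form}). It implies that a discriminant in seven essential variables has degree ten and equals $e_5^2-4e_3e_7$ in suitable coordinates. Conversely, let $A$ be an integer matrix of rank seven with eight rows summing to zero. Multiplying the pullback of $(a_j^2-\zeta)_j$ by any Horn uniformization gives a variety of ML degree two with $n=7$. We do not claim that these varieties include a model in the probability simplex.

\section{Restriction to Hyperplanes}

A {\em flat} is a nonzero intersection of at least two of the $H_v$. Its {\em rank} is its codimension. For a subspace $M$ we write $W_M=\{v:H_v\supset M\}$. Let
$$q_v\;=\;\bigl(q/z_v^{z_v}\bigr)\big|_{E_v}.$$
This is a rational map on $H_v$, homogeneous of degree $-z_v$.

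\begin{lem}\label{pos}
Let $\Gamma$ be an irreducible hypersurface in $H_v$. Suppose $z_w(\xi)=0$ for all $w\neq v$ with $H_w\supset\Gamma$. Then $\ord_\Gamma q_v^\xi=-\kappa\,z_v(\xi)$, where $\kappa>0$ if $\Gamma\subset B$ and $\kappa=0$ otherwise.
\end{lem}

\begin{proof}
Over a general point of $\Gamma$ the divisor of $z_v^{z_v(\xi)}/q^\xi$ is $2z_v(\xi)\,\sigma E_v$. By normality this function is a unit if $z_v(\xi)=0$, and it is regular with zero set $\sigma E_v$ if $z_v(\xi)>0$. The divisors $E_v$ and $\sigma E_v$ meet exactly over $B$.
\end{proof}

Hence, modulo $z_v$, the map $q_v$ has zeros and poles only along flats $L\subset H_v$ of rank two. Let $r_v(L)$ be its order along $L$, taken modulo $z_v$. Homogeneity gives
\begin{equation}\label{balance}
\sum_L r_v(L)\equiv0\pmod{z_v}.
\end{equation}

\begin{lem}\label{rank}
If $n\geq3$, then $h$ has rank at least two.
\end{lem}

\begin{proof}
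Suppose $h$ is a multiple of $\nu\otimes\nu$. Then the image of $q$ is a curve with tangent direction $\nu$. Since $\sigma h=-h$, we obtain a rational map $\nu:\pp(U)\dashrightarrow\pp(U^*)$ whose image has dimension at most one. Since $hu=0$, its general fiber is the hyperplane $\{\nu=0\}$. Two such hyperplanes meet inside the base locus, which contains only finitely many subspaces of codimension two. So they form a pencil. The polar part of $h$ along $E_v$ is $z_v\otimes z_v/z_v(u)$, so every $H_v$ lies in this pencil, and $n\le2$.
\end{proof}

Let $D$ be any form of degree $2d$ in at least three variables such that $B$ is normal. Consider distinct rational hyperplanes $H_v=\{z_v=0\}$ on which $D=f_v^2$. At a point of $B\cap H_v$ the differential of $D$ vanishes on $H_v$. Hence $B$ is singular at every point of $B\cap H_v\cap H_w$, and by normality it does not contain $H_v\cap H_w$. We get signs $s_{vw}=f_v/f_w=\pm1$ by restricting to $H_v\cap H_w$. The next result is the analogue in degree two of the condition that the weights of a Horn uniformization sum to zero.

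\begin{thm}\label{linear}
In this situation, a nonempty set of forms $z_v$ is the set of weights of a skew estimator with discriminant $D$ and sheets $y=f_v$ if and only if
\begin{equation}\label{eigen}
(2d-1)\,z_v\;=\;\sum_{w\neq v}s_{vw}z_w\qquad\hbox{for all }v .
\end{equation}
\end{thm}

\begin{proof}
Let $S$ be the double cover of a general plane in $\pp(U)$. It is branched along a smooth curve $C$, so it is smooth and simply connected. The classes $\delta_v=E_v-\sigma E_v$ on $S$ are orthogonal to the hyperplane class, and $\delta_v^2=2-4d$ and $\delta_v\delta_w=2s_{vw}$. By the Hodge index theorem, (\ref{eigen}) says that each coordinate of $\sum z_v\delta_v$ is a principal $\qq$-divisor on $S$. This proves necessity.

For a normal projective variety of dimension at least three, the class group injects into that of a general member of an ample base point free system \cite{RS}. So (\ref{eigen}) yields a map $q$ of degree zero on $Y$ with divisor $\sum z_v(E_v-\sigma E_v)$. We scale it so that $\sigma$ inverts it. The form $\sum u_i\dlog q_i$ has no poles, so it restricts to an anti-invariant section of $\Omega^1_S(1)$. These are the sections of $\Omega^1_{\pp^2}(\log C)(1-d)$. The residue sequence shows that there are none; for $d=1$ one uses that the class of $C$ is nonzero. Since the plane is general, (\ref{est}) holds.
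\end{proof}

\begin{ex}
Blow up seven rational points in general position in $\pp^2$. The result is a double plane branched along a smooth quartic with $28$ rational bitangents $\ell_v$. The $\delta_v$ span a lattice of rank seven. For $z_v=c_v\ell_v$, condition (\ref{eigen}) therefore amounts to $21$ linear equations in $28$ unknowns $c_v$. So every such quartic is the discriminant of a variety of ML degree two. \qed
\end{ex}

\section{Localization}

From now on $B$ may have arbitrary singularities. Let $M\neq0$ be a rational subspace of codimension at least two. Choose rational coordinates $u=(x,t)$ with $M=\{x=0\}$. Let $\mu(M)$ be the order of $D$ along $M$, and let $D_M(x;t)$ be its leading form in $x$. The zero set of $D_M$ is the {\em tangent cone}. For general $(x,t)$, a branch of $q$ satisfies
$$q(\eps x,t)\;=\;\eps^{\varphi}\bigl(q_M(x;t)+o(1)\bigr)\qquad(\eps\to0).$$
We call $q_M$ the {\em localization} of $q$ along $M$, and $\varphi=\varphi(M)$ its {\em degree}. The other branch gives $q_M^{-1}$ and $-\varphi$. Thus $\pm\varphi$ is the order of $q$ along the exceptional divisor of the blow-up of $M$. We always normalize the double cover after blowing up, so a function is a unit away from its divisor.

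For $\xi\in M$, the function $q^\xi$ is a unit at all points of $M$ outside the hyperplanes $H_v\not\supset M$. So $\varphi$ vanishes on $M$, and $q_M^\xi$ is independent of $x$. It equals $1$ if $M\subset B$.

Fix a general $t$, and regard $q_M$ as a function of $x\in U/M$. It is homogeneous of degree $\varphi$, its logarithmic Jacobian is symmetric, and it is rational in $x$ and $\sqrt{D_M}$. There are two cases. Either $q_M$ is a Horn map, and we call $M$ {\em split}. Or analytic continuation in $x$ exchanges the branches; then $\varphi=0$, and $q_M$ is a skew estimator whose discriminant is the squarefree part of $D_M$. If $M\not\subset B$, then $M$ is split with weights $\pm z_v$, $v\in W_M$. If $\mu(M)$ is odd, then $\varphi=0$ and $q_M=1$.

\begin{df}
A subspace $M\subset B$ is {\em rigid} if $q_M$ is independent of $t$, and {\em moving} otherwise. An index $v\in W_M$ is {\em transversal} at $M$ if $H_v$ is not a component of the tangent cone.
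\end{df}

\begin{lem}\label{move}
Let $M\subset B$.
\begin{itemize}
\item[(a)] If $M$ is rigid, then $\varphi=0$. If $M$ is moving, then $\mu(M)=2$, and there is a one-form $g\neq0$ on $M$ such that
\begin{equation}\label{var}
d_t\log q_M^\xi\;=\;\partial_\xi\sqrt{D_M}\cdot g\qquad\hbox{for all $x$-directions }\xi .
\end{equation}
\item[(b)] A flat contained in a rigid flat is rigid.
\item[(c)] If $\varphi\neq0$, then $D_M=a(t)\,\varphi(x)^2$. If, moreover, $d\geq2$ and $M$ is a flat of dimension at least two, then $M$ contains a rigid flat of codimension one.
\end{itemize}
\end{lem}

\begin{proof}
The map $q_M$ has degree $-\varphi$ in $t$, so $\varphi=0$ if $M$ is rigid. By (\ref{odd}), the component of $\log q$ in the direction $t_j$ is $yg_j$, with $g_j$ holomorphic near $M$ outside the hyperplanes $H_v\not\supset M$. Put $g=\sum g_j(0,t)\,dt_j$. The symmetry of $h$ gives $\partial\log q^\xi/\partial t_j=\partial_\xi(yg_j)$. At $(\eps x,t)$ the right side is
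$$\eps^{\mu(M)/2-1}\bigl(\partial_\xi\sqrt{D_M}\cdot g_j(0,t)+o(1)\bigr).$$
So $M$ is moving if and only if $\mu(M)=2$ and $g\neq0$, and (a) follows.

Let $M'\subset M$ be flats in $B$, with $M'$ moving. As $B$ is singular along $M$, we have $2\le\mu(M)\le\mu(M')=2$. Some $g_j$, for a direction in $M'$, is nonzero on $M'$ and hence on $M$. So $M$ is moving. This proves (b).

If $\varphi\neq0$, we evaluate (\ref{var}) on the Euler field of $M$. This gives $\varphi(x)=-\sqrt{D_M}\cdot\sum t_jg_j(0,t)$. So $D_M=a\varphi^2$, where $a$ is a polynomial of degree $2d-2$ whose zeros lie on the hyperplanes $H_v\not\supset M$. If $d\ge2$, then $a$ vanishes on some flat $P=M\cap H_v$. Then $\mu(P)>2$, so $P$ is rigid.
\end{proof}

\begin{lem}\label{local}
Let $v\in W_M$.
\begin{itemize}
\item[(a)] If $v$ is transversal, then one branch of $q_M$ has the weight $z_v$, and $(q_M)_v$ is the leading term of $q_v$ along $M$. In particular, $\ord_Mq_v=\varphi-z_v$.
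\item[(b)] Modulo $\varphi$, the map $q_M$ is regular and equal to $1$ at general points of the tangent cone. If $\varphi=0$, this holds for all components of $q_M$, and the weights of $q_M$ are exactly the $\pm z_w$ with $w$ transversal.
\item[(c)] If $v$ is not transversal, then $\varphi\in\qq z_v$, and $r_v(L)\equiv0$ for all $L\supset M$. In all cases, $\sum_{L\supset M}r_v(L)\equiv\pm\varphi\pmod{z_v}$.
\end{itemize}
\end{lem}

\begin{proof}
In (a), the cover is unramified at a general point where $H_v$ meets the exceptional divisor. There $q$ is a unit times $\eps^\varphi z_v(x)^{z_v}$.

Let $\Gamma$ be a component of the tangent cone. At a general point of $\Gamma$ on the exceptional divisor, $q^\xi$ is a unit provided that $\varphi(\xi)=0$ and, if $\Gamma=H_v$, also $z_v(\xi)=0$. It equals $1$ there, because $B$ passes through that point. With Lemma \ref{move}(c), this proves (c). It also proves (b), except for one component of $q_M$ in the case $\varphi=0$, $\Gamma=H_v$.

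For that case take $z_v=u_1$. Fix general $x'$ and $t$, and work on the surface $u=(\eps\ell,\eps x',t)$ near $\ell=\eps=0$. We may assume that $\mu(M)$ is even. The cover is $\tilde y^2=\Delta(\ell,\eps)$, with $\Delta$ a Weierstrass polynomial of degree $k\geq1$ in $\ell$. If $k$ is odd, the curve $\eps=0$ on the cover has a single branch at the origin. It is fixed by $\sigma$, so $q_{M,1}$ is a unit with value $1$ there.

Let $k$ be even. The function $G=\eps^{-1}\sum_{i\geq2}u_i\log q_i$ is holomorphic, since $\log q^\xi$ is divisible by $y$ for $\xi\in M$. It is odd under $\sigma$, so $G=\tilde y\,G_0(\ell,\eps)$ with $G_0$ holomorphic. For fixed $\eps>0$, equation (\ref{est}) reads $\ell\dlog q_1=-dG$. Let $b$ be a root of $\Delta$ of largest modulus $R$. As $\eps\to0$, this modulus tends to zero like a power of $\eps$. At $b$ we have $q_1=1$ and $G=0$. Integrating outward along the ray through $b$, up to a fixed small radius $|\ell|=\delta$, we get
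$$\log q_1\;=\;-\frac{G}{\ell}-\int_b^\ell\frac{G\,d\ell}{\ell^2}.$$
On this ray, $\tilde y=\pm\ell^{k/2}(1+O(R/|\ell|))$. So the right side is $O(\delta)$ if $k\geq4$. If $k=2$ it equals
$$\mp\,G_0(0,\eps)\bigl(\log(\delta/R)+O(1)\bigr)+O(\delta).$$
Since $\varphi=0$, the left side has a finite limit as $\eps\to0$. For $k=2$ this forces $G_0(0,0)=0$, and then the first term tends to zero. In both cases $\log q_{M,1}=O(\delta)$ for all small $\delta$, as required.
\end{proof}

The next lemma allows us to exchange two localizations. For flats $M'\subset M$ we write $t=(t_1,t_2)$, with $M'=\{x=t_1=0\}$.

\begin{lem}\label{comm}
Let $M'\subset M$ be flats with $\varphi(M')=0$. For corresponding branches, the localization of $q_{M'}$ along $M$ has degree $\varphi(M)$ and equals
$$\lim_{\eta\to0}\ \eta^{\varphi(M)}q_M(x;\eta t_1,t_2).$$
In particular, if $M$ is split, it is a Horn map with the same weights as $q_M$.
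\end{lem}

\begin{proof}
Put $\varphi=\varphi(M)$, and consider the surface $u=(\eps\eta x,\eta t_1,t_2)$ for general $x,t_1,t_2$. Near $\eps=\eta=0$ the divisor of $q$ lies over $\eps=0$. It suffices to show that $q$ is $\eps^{\pm\varphi}$ times a unit at each point over the origin. This is clear if $\varphi=0$ or if the cover is unramified at the origin.

Suppose that $\varphi\neq0$ and that only one point lies over the origin. Let $\psi$ be the degree of the localization of $q_{M'}$ along $M$. If $\varphi(\xi)=0$, then $q^\xi$ is a unit, so $\psi(\xi)=0$. If $\varphi(\xi)=1$, then $\eps q^\xi$ and $\eps/q^\xi$ are regular and vanish at that point, so $|\psi(\xi)|<1$. Thus $\psi=\theta\varphi$ with $|\theta|<1$.

Choose $v\in W_M$ with $z_v\notin\qq\varphi$. Then $\sum_{L\supset M}r_v(L)\equiv\pm\varphi\not\equiv0$, so $v$ is transversal at $M'$ by Lemma \ref{local}(c). By Lemma \ref{local}(a), the maps $q$ and $q_{M'}$ have the same orders $r_v(L)$ for $L\supset M$. We apply Lemma \ref{local}(c) to $q_{M'}$; for a Horn map its last assertion is obvious. This gives $\psi\equiv\pm\varphi\pmod{z_v}$, contradicting $|\theta|<1$.
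\end{proof}

\section{Flats of Large Dimension}

By Lemma \ref{weights} we may assume from now on that the weights span $U^*$, so $\dim U=n$. The following proposition is the heart of the proof. It depends on the weights being real.

\begin{prop}\label{rigid}
A rigid flat of dimension at least three is split.
\end{prop}

\begin{proof}
Suppose that $M$ is such a flat and is not split. The flats of codimension one in $M$ are real points spanning $\pp(M^*)$. By the Sylvester--Gallai theorem, there are two of them, $P$ and $P'$, such that $N=P\cap P'$ lies in no third. So $W_N=W_P\cup W_{P'}$. The flats $P$ and $N$ are rigid. By Lemma \ref{comm}, $q_M$ is a localization of both $q_P$ and $q_N$, and $q_P$ is a localization of $q_N$.

Some $w\in W_P\setminus W_M$ is transversal at $P$. Otherwise all weights of $q_P$ vanish on $M$, by Lemma \ref{local}(b). Then $q_P$ descends to $U/M$ and equals $q_M$. For any $w\in W_P\setminus W_M$ it equals $1$ on $H_w$. Since $H_w$ maps onto $U/M$, we would get $q_M=1$.

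Fix such a transversal $w$. Then $\pm z_w$ is a weight of $q_P$. By Lemma \ref{local}(b), a localization of degree zero creates no new weights, so it is a weight of $q_N$. Hence $w$ is also transversal at $N$. Lemma \ref{local}(a) gives $\ord_Nq_w=\ord_Pq_w=-z_w$. Choose a rational $\xi\in P'$ with $z_w(\xi)=1$. Then
$$\sum_\Gamma\bigl({\rm mult}_N\Gamma-{\rm mult}_P\Gamma\bigr)\cdot\ord_\Gamma q_w^\xi\;=\;0,$$
where $\Gamma$ runs over the irreducible hypersurfaces in $H_w$. Each first factor is nonnegative. Suppose it is positive and $\Gamma\subset H_a$ with $a\neq w$. Then $a\in W_N\setminus W_P\subset W_{P'}$, so $z_a(\xi)=0$. Thus Lemma \ref{pos} applies to every $\Gamma$ with a positive first factor, and it shows that none of them lies in $B$.

Therefore $f_w$ has the same order along $N$ and $P$. As $w$ is transversal at both, $\mu(N)=\mu(P)$. This means that $D_N$, at a general point of $N$, is a polynomial on $U/P$. Take $w'\in W_{P'}\setminus W_M$. The map $H_{w'}/N\to U/P$ is an isomorphism. So $D_N$ does not vanish on $H_{w'}$, and its restriction is the leading form of $f_{w'}^2$. Hence $D_N$ is a square. Then $q_N$ is a Horn map, and so is its localization $q_M$, a contradiction.
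\end{proof}

A quadric that is a square on a hyperplane has rank at most three. So $d\geq2$ whenever $n\geq4$, and Lemma \ref{move}(c) applies in what follows.

\begin{prop}\label{moving}
A moving flat of dimension at least five is split.
\end{prop}

\begin{proof}
Suppose that $M$ is such a flat and is not split. Then $\varphi(M)=0$. For general $x$, the map $t\mapsto q_M(x;t)$ is nonconstant of degree zero, so it has a zero or a pole. On the exceptional divisor, $q$ is a unit away from the $H_v$. So the zero or pole lies along a flat $P$ of codimension one in $M$. Lemma \ref{comm} implies $\varphi(P)\neq0$. By Lemma \ref{move}(c), $P$ contains a rigid flat $N$ of dimension $\dim M-2\geq3$. By Proposition \ref{rigid}, $q_N$ is a Horn map.

By Lemma \ref{comm}, the weights of $q_N$ that vanish on $M$ sum to zero, and those that vanish on $P$ sum to $\pm\varphi(P)$. So the localization of $q_N$ along $M$ is a product $\Phi(x)\Lambda(t_1)$, where $\Lambda$ has nonzero order along $P$. This product is the limit of $q_M$ as $t$ approaches $N$. Choose an $x$-direction $\xi$ for which $\Lambda^\xi$ is nonconstant.

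For general $x$ and $x'$, let $F(t)=q_M^\xi(x;t)$ and $F'(t)=q_M^\xi(x';t)$ be the branches with this limit. By (\ref{var}), both $\dlog F$ and $\dlog F'$ are multiples of $g$. So $(F,F')$ takes values in an irreducible curve. This curve contains the infinitely many limit points $(\Phi^\xi(x)\Lambda^\xi,\Phi^\xi(x')\Lambda^\xi)$. Hence $F/F'$ is constant. By (\ref{var}) again, $(\partial_\xi D_M)^2/D_M$ is independent of $x$, and it is nonzero because $F$ is nonconstant. So $D_M$ is a square in $x$, and $M$ is split.
\end{proof}

We next attach signs $s_{vw}=s_{wv}=\pm1$ to pairs of weights. They change by $s_{vw}\mapsto-s_{vw}$ when $z_v$ is replaced by $-z_v$. A triple is {\em odd} if $s_{ab}s_{bc}s_{ca}=-1$. A {\em tetrad} is a set of four indices such that, after sign changes, all six signs are $-1$ and the four weights sum to zero. A triple lies in at most one tetrad.

\begin{prop}\label{signs}
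Suppose that $n\geq7$, or that $n=6$ and $B$ is normal. There are a subset $W'\subset W$ and signs $s_{vw}$ for distinct $v,w\in W'$ such that:
\begin{itemize}
\item[(i)] $r_v(L)\equiv0$ for $v\notin W'$, and $r_v(L)\equiv\sum s_{vw}z_w$ for $v\in W'$, where the sum is over $w\in W'\cap W_L$ with $w\ne v$;
\item[(ii)] every odd triple lies in a tetrad.
\end{itemize}
\end{prop}

\begin{proof}
Call a flat $M$ {\em plain} if it is split and its weights are the nonzero vectors among $\gamma^M_vz_v$, $v\in W_M$, for some $\gamma_v^M\in\{0,\pm1\}$. Flats not in $B$ are plain. So are split flats of degree zero, by Lemma \ref{local}(b). If $M$ is of either kind and $L\supset M$ is a split flat, then $L$ is plain and
\begin{equation}\label{agree}
\gamma^L=\pm\gamma^M\quad\hbox{on }W_L .
\end{equation}
This is clear for the first kind, and it is Lemma \ref{comm} for the second.

\smallskip\noindent{\sl Step 1: The signs.} If $B$ is normal, it contains no flat of rank two. We take $W'=W$ and the signs of Theorem \ref{linear}. They satisfy $s_{vw}=\gamma_v^L\gamma_w^L$ for $L=H_v\cap H_w$.

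Let $n\geq7$. A split flat $M\subset B$ of rank at most three with $\varphi(M)\neq0$ contains a rigid flat of codimension one. That flat is split by Proposition \ref{rigid}. Applying (\ref{agree}) to it, we see that $M$ is plain and that (\ref{agree}) holds for $M$ as well. Thus all split flats of rank at most three are plain. Every flat of rank two is split, by Propositions \ref{rigid} and \ref{moving}.

Suppose $\gamma_v^L=0$ for some $L$ of rank two. Then $v$ is not transversal at $L$, so $L\subset B$. If $\varphi(L)=0$, then the Horn map $q_L$ equals $1$ on $H_v$ for all general $t$. This fixes its constant factor, so $L$ is rigid. If $\varphi(L)\neq0$, then $L$ contains a rigid flat of rank three. In both cases $L$ contains a rigid flat $M_0$ of rank at most three. For any flat $L'\subset H_v$ of rank two, $M_0\cap L'$ is rigid of rank at most four, hence split. By (\ref{agree}), $\gamma_v^{L'}=0$. We let $W'$ consist of the $v$ for which this never happens, and we put $s_{vw}=\gamma_v^L\gamma_w^L$.

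In both cases (i) follows from Lemma \ref{local}(a),(c) and $\varphi(L)=\sum\gamma_w^Lz_w$.

\smallskip\noindent{\sl Step 2: Flats of rank three that are not split.} By (\ref{agree}), the plain flats considered so far contain no odd triple. So an odd triple defines a flat $M\subset B$ of rank three. Either $M$ is not split, or $n=6$ and $\varphi(M)\neq0$.

Let $M$ be not split. It is moving by Proposition \ref{rigid}, so $D_M$ is a quadric of rank two or three. If the rank were two, the weights of $q_M$ would cut out a flat $L$ of rank two, and $q_M$ would be its own localization along $L$. As $L$ is split, this contradicts Lemma \ref{comm}. So the tangent cone is a smooth conic. All $v\in W_M$ are transversal, and the $H_v$ are tangent lines.

The conic varies with $t$, since $q_M$ varies and is determined by its divisor. Five tangents determine a conic, so $|W_M|\leq4$. The double cover branched along the conic is $\pp^1\times\pp^1$. Choose signs so that all the $E_v$ belong to the same ruling. Since the divisor of $q_M$ is principal, $\sum_{v\in W_M}z_v=0$. The $z_v$ span a space of dimension three, so there are exactly four. Lines in the same ruling are disjoint, so the localization of $q_M$ along $H_v\cap H_w$ has weights $z_v$ and $-z_w$. By Lemma \ref{comm}, $s_{vw}=-1$. Thus $W_M$ is a tetrad.

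\smallskip\noindent{\sl Step 3: The remaining flats for $n=6$.} Let $B$ be normal, and let $M\subset B$ have rank three and degree $\varphi\neq0$. The tangent cone is $\{\varphi^2=0\}$. Let $c\in\qq\varphi$ be the weight of $q_M$ on $\{\varphi=0\}$, possibly zero. For transversal $v$, let $\gamma_vz_v$ be its weight on $H_v$. If $H_v\cap H_w\not\subset\{\varphi=0\}$, then the leading forms of $f_v$ and $f_w$ show that $s_{vw}=\gamma_v\gamma_w$.

Fix a transversal $v$ and put $\Gamma=H_v\cap\{\varphi=0\}$. Let $\psi$ be the sum of the weights of $q_M$ that vanish on $\Gamma$. Lemma \ref{local}(b) gives $\psi\in\qq\varphi$. Hence $W_\Gamma\neq\{v\}$, and $\Gamma$ is a flat. The leading form of $f_v$ is a multiple of $\varphi$. So exactly one component of $B\cap H_v$ contains $M$. It is tangent to $\Gamma$ and is not a flat. By Lemma \ref{pos}, $q_v$ has order $-\kappa_vz_v$ along it, with $\kappa_v>0$. Comparing orders along $\Gamma$ in Lemma \ref{local}(a), we get
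\begin{equation}\label{pair}
\gamma_v^\Gamma\,\varphi(\Gamma)-\kappa_vz_v\;=\;\gamma_v\psi .
\end{equation}
If $\{\varphi=0\}$ were some $H_w$, then Lemma \ref{local}(c) would give $r_w(\Gamma)\equiv0$, that is, $\varphi(\Gamma)\in\qq\varphi$. This contradicts (\ref{pair}). So all of $W_M$ is transversal.

By (\ref{pair}), every weight vanishing on $\Gamma$ is proportional to one of $\varphi(\Gamma)\pm\psi$. So $W_\Gamma$ is a pair $\{v,w\}$. Choose signs with $s_{vw}=1$ and $\varphi(\Gamma)=z_v+z_w$. The equations (\ref{pair}) for $v$ and $w$ force $\gamma_w=-\gamma_v$, $\kappa_v=\kappa_w=2$, and $\psi=-(\gamma_vz_v+\gamma_wz_w)$. Since $\psi=\gamma_vz_v+\gamma_wz_w+c$, we find $\gamma_vz_v+\gamma_wz_w=-c/2$.

Thus $W_M$ is a disjoint union of pairs with this same sum. We have $s_{vw}=-\gamma_v\gamma_w$ within a pair, and $s_{vw}=\gamma_v\gamma_w$ otherwise. So the odd triples are those containing a pair, and any two pairs form a tetrad.
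\end{proof}

\section{The Configuration of Weights}

We need two results from combinatorial geometry. The first is Hansen's theorem \cite{Han}: a finite set spanning a real projective space spans a hyperplane in which all but one of its points lie in a subspace of codimension two. Apply this in $\pp^4$, and apply the Sylvester--Gallai theorem in the resulting plane. It follows that a finite real configuration of rank at least five spans a plane containing exactly three of its points.

The second concerns {\em generalized quadrangles} with three points per line. These are finite incidence structures in which two points lie on at most one line, every point lies on $\tau\geq1$ lines, and a point off a line is collinear with exactly one of its points. They exist only for $\tau=1,2,3,5$, and are unique in each case \cite[\S 6.1]{PT}; for $\tau=1$ there is a single line. The functions on points that sum to zero on each line form the eigenspace of the collinearity graph for the eigenvalue $-\tau$. Its dimension is $2,4,5,6$ respectively \cite[\S 1.2]{PT}.

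The counting below is of the kind familiar from regular two-graphs \cite{Sei}.

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $n\geq7$, or that $n=6$ and $B$ is normal. All indices range over the set $W'$ of Proposition \ref{signs}.

\smallskip\noindent{\sl Step 1: The weights and signs determine $q$.} The $2\times2$ minors of $h$ are the coefficients of the forms $\dlog q_i\wedge\dlog q_j$. These are invariant under $\sigma$, so they descend to $U$. Their only poles are logarithmic poles along the weight hyperplanes, with residues $z_v\wedge\dlog q_v$. We obtain
\begin{equation}\label{minors}
\wedge^2h\;=\;\sum_{v<w}s_{vw}\,\frac{(z_v\wedge z_w)\otimes(z_v\wedge z_w)}{z_v(u)\,z_w(u)} .
\end{equation}
Indeed, both sides have the same residues by Proposition \ref{signs}(i), so their difference is regular and homogeneous of negative degree.

If $\xi$ is annihilated by the weights in $W'$, then $h\xi\wedge h\xi'=0$ for all $\xi'$. By Lemma \ref{rank} this gives $h\xi=0$, so all weights annihilate $\xi$, and $\xi=0$. Thus the weights in $W'$ span $U^*$. By Hansen's theorem, three of them are independent and have no fourth in their span. Near a general point where these three vanish, the leading part of (\ref{minors}) has rank three. So $h$ has rank at least three. A matrix of rank at least three is determined up to sign by its $2\times2$ minors. Hence (\ref{minors}) determines $\pm h$.

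There is an odd triple. Otherwise we could change signs so that all $s_{vw}=1$. Then (\ref{minors}) and the Cauchy--Binet formula would give $h=\pm\sum z_v\otimes z_v/z_v(u)$. This contradicts $\sigma h=-h\neq0$.

\smallskip\noindent{\sl Step 2: Counting tetrads.} By (\ref{balance}) there are numbers $b_v$ with
\begin{equation}\label{rel}
\sum_{w\neq v}s_{vw}z_w\;=\;b_vz_v .
\end{equation}
Fix $v\neq w$, and choose signs with $s_{vw}=-1$. Adding the relations for $v$ and $w$ gives
$$\sum_{a\neq v,w}(s_{va}+s_{wa})\,z_a\;=\;(b_v+1)z_v+(b_w+1)z_w .$$
Only odd triples $\{v,w,a\}$ contribute on the left, and each tetrad through $v$ and $w$ contributes $2(z_v+z_w)$. So $b_v+1$ and $b_w+1$ both equal twice the number of these tetrads. Hence every pair lies in the same number $\tau\geq1$ of tetrads and in $2\tau$ odd triples, and $b_v=2\tau-1$.

Fix $v$, and choose signs with $s_{vw}=-1$ for all $w$. Call the other indices {\em points}. Call $\{a,b,c\}$ a {\em line} if $\{v,a,b,c\}$ is a tetrad. Two points are collinear if and only if $s_{ab}=-1$. Each point is on $\tau$ lines, and $z_a+z_b+z_c=-z_v$ for each line. Summing over all lines and comparing with (\ref{rel}), we find that there are $6\tau-3$ points.

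Consider a line $\{a,b,c\}$ and the $6\tau-6$ points $w$ off it. Exactly $2\tau-2$ of them form an odd triple with $a$ and $b$, which means $s_{wa}=s_{wb}$. The same holds for the other two pairs. Every $w$ has equal signs on at least one of the three pairs, so it has equal signs on exactly one. Thus $w$ is collinear with one or two of $a,b,c$. But each of $a,b,c$ is collinear with only $2\tau-2$ points off the line. So $w$ is collinear with exactly one, and we have a generalized quadrangle.

\smallskip\noindent{\sl Step 3: Conclusion.} Let $K_\tau$ be the space of vectors $(k_w)_{w\in W'}$ with $k_v+k_a+k_b+k_c=0$ for every line. Up to relabeling, this space and the signs depend only on $\tau$. The function $w\mapsto k_w+k_v/3$ sums to zero on each line. Therefore
$$\dim K_1=3,\qquad\dim K_2=5,\qquad\dim K_3=6,\qquad\dim K_5=7 .$$
The map $u\mapsto(z_w(u))_w$ is a rational embedding of $U$ into $K_\tau$. This proves (a). It also shows that either $\tau=5$, or $\tau=3$ and $U=K_3$.

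Apply this to the two examples. The estimator $\QE$ has $n=7$, so its data space is $K_5$, and its $28$ weights are the coordinates. The estimator $\Theta$ has $b_v=2d-1=5$ by Theorem \ref{linear}, so its data space is $K_3$.

Let $q'$ be the pullback of $\QE$ or $\Theta$ along the embedding $U\to K_\tau$. It is defined. Indeed, if the image is a proper subspace, it is a hyperplane in $K_5$ on which no weight vanishes, and it does not lie in the discriminant by Example \ref{E7}. The logarithmic Jacobian of $q'$ has the minors (\ref{minors}), so it equals $\pm h$. Hence $q$ is a constant multiple of a branch of $q'$. As $\sigma$ inverts both maps, the constant is a root of unity. This proves (b) and (c).
\end{proof}

Proposition \ref{rigid} says nothing about flats of dimension two, and this is why the argument stops where it does. Two questions remain.

\begin{pr}
Does Theorem \ref{main}(c) hold without the assumption that $B$ is normal? Which skew estimators have four or five essential variables?
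\end{pr}

\begin{pr}
Does every discriminant with at least three essential variables have degree at most ten?
\end{pr}

\end{document}
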